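\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dw}{\dot W}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sca}{\mathfrak s}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hw}{\widehat{\mathbf W}}

\begin{document}

\title{A short construction of the $K$-rough path above a fractional noise}
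\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Deya, Ouyang and Tindel proved that the renormalized $K$-rough paths above a mollified fractional noise converge almost surely, in any space dimension. We give a short, self-contained proof of their theorem in its full range. It rests on two facts about the spectral measure of the noise: it is homogeneous, and the mass of a unit ball grows at most linearly with its distance to the origin. The same argument covers space-time and spatial noises.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the stochastic input needed to solve the parabolic Anderson model
\begin{equation}\label{pam}
\partial_t u=\tfrac12\Delta u+u\,\dw,\qquad t\ge 0,\ x\in\R^d,
\end{equation}
when $\dw$ is the mixed derivative of a fractional Brownian sheet $W$, with Hurst indices $H_0\in(0,1)$ in time and $H_1,\dots,H_d\in(0,1)$ in space. Equivalently, $\dw$ is the stationary centered Gaussian field with spectral measure
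\begin{equation}\label{mu}
\mu(dk)=c_{H_0,\mathbf H}^2\prod_{i=0}^d|k_i|^{1-2H_i}\,dk,\qquad k\in\R^{d+1}.
\end{equation}
The value of the normalizing constant will play no role. We set $H=H_1+\dots+H_d$.

For $2H_0+H>d+1$, Young integration is enough to solve \eqref{pam}, see \cite{HHNT}. Otherwise the theory of regularity structures \cite{Hai14,HL} asks for a second object, a renormalized product of $\dw$ with the increments of $K*\dw$, where $K$ is the singular part of the heat kernel. Deya called the resulting pair a \emph{$K$-rough path} and constructed it for $d=1$ in \cite{De16,De17}. Chen, Deya, Ouyang and Tindel \cite{CDOT} then constructed it in every dimension, in weighted spaces, under the condition
\begin{equation}\label{range}
d+\tfrac12<2H_0+H\le d+1 .
\end{equation}
This is the theorem we prove again.

We are not aware of another proof covering all of \eqref{range}. The general convergence theorems for models \cite{CH,LOTT,HS} have much longer proofs and are not used here. The recent Feynman--Kac constructions \cite{De26,GP} assume that all Hurst indices are at least $\frac12$, and they produce the solution of \eqref{pam} or its total mass rather than the $K$-rough path. We refer to \cite{Ti} for background on singular Anderson models.

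The main work in \cite{CDOT} is a variance bound, obtained one coordinate at a time. The kernel is bounded by a product with $d+1$ free exponents, frequency space is cut into $2^{d+1}$ regions, and a case analysis shows that suitable exponents exist in each region. Our observation is that the coordinates need not be separated. Under \eqref{range}, and with $\|\cdot\|$ the parabolic norm,
\begin{equation}\label{key}
\mu\{k':\|k+k'\|\le 1\}\lesssim 1+\|k\| .
\end{equation}
This takes a few lines to prove (Lemma \ref{lem:mu}), and together with scaling it reduces the variance bound to one radial integral. The rest of the proof is also elementary. The two bounds we need on $\widehat K$ are read off from the heat equation, and a Fourier series replaces the wavelet-based Garsia--Rodemich--Rumsey lemma of \cite{De16,CDOT}. Apart from textbook facts on Gaussian fields, everything is proved below.

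Several ingredients are borrowed. The Fourier form of the L\'evy area and its splitting into mean and fluctuation come from \cite{De16,CDOT}. Passing from moments to norms by hypercontractivity and a dyadic grid is the scheme of \cite[Theorem 10.7]{Hai14}, see also \cite{FM}, and our Fourier series is the usual Sobolev embedding argument. Lemma \ref{lem:sch} is the classical Schauder estimate. Finally, bounds on translates of a spectral measure are a familiar tool for nonnegative covariances, where they hold uniformly in the translation (see for instance \cite{BS}). Estimate \eqref{key} is a substitute that allows Hurst indices below $\frac12$.

Section \ref{sec:frame} recalls the framework and Section \ref{sec:main} states the results. The space-time case is proved in Section \ref{sec:proof} and the spatial case in Section \ref{sec:spa}. The appendix contains the proof of the Schauder estimate.

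\section{Framework of the analysis}\label{sec:frame}

\subsection{General notation}
Points of $\R^{d+1}$ are written $z=(s,x)$, frequencies are written $k=(k_0,\dots,k_d)=(\lambda,\xi)$, and $|\cdot|$ is the Euclidean norm. The parabolic exponents are $\sca_0=2$ and $\sca_1=\dots=\sca_d=1$. For $\delta>0$ we set
\[
\delta\circ k=(\delta^2\lambda,\delta\xi),\qquad \|k\|=(|\lambda|+|\xi|^2)^{1/2},\qquad \jb k=1+\|k\| .
\]
Then $\|\cdot\|$ satisfies the triangle inequality and $\|\delta\circ k\|=\delta\|k\|$. Moreover $\jb k\lesssim1+|k|$, and $|k|\le\|k\|$ when $\|k\|\le1$. For a function $\vp$ on $\R^{d+1}$, let
\[
\widehat\vp(k)=\int e^{-ik\cdot z}\vp(z)\,dz,\qquad \vp_z^\delta(y)=\delta^{-(d+2)}\vp\big(\delta^{-1}\circ(y-z)\big).
\]
The fundamental solution of $\partial_s-\frac12\Delta$ is denoted by $p$, so that $\widehat p(k)=(i\lambda+\frac12|\xi|^2)^{-1}$ and $|\widehat p(k)|\lesssim\|k\|^{-2}$.

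\subsection{Weighted Besov topologies and $K$-rough paths}
We use the definitions of \cite[Section 2]{CDOT}. Let $r=2(d+1)$. A distribution here means a continuous linear form on the compactly supported $C^r$ functions. Let $\cb$ be the set of $C^r$ functions supported in $[-1,1]^{d+1}$ with $\|\vp\|_{C^r}\le1$. All weights have the form $w(x)=(1+|x|)^\kappa$ with $\kappa>0$. For a family $\zeta=(\zeta_z)_{z\in\R^{d+1}}$ of distributions, set
\[
\|\zeta\|_{\beta;T,w}=\sup_{z=(s,x),\ |s|\le T}\ \sup_{\vp\in\cb}\ \sup_{0<\delta\le1}\frac{|\langle\zeta_z,\vp_z^\delta\rangle|}{\delta^\beta\,w(x)} .
\]
A single distribution is regarded as a constant family.

\begin{definition}
A \emph{localized heat kernel} is a function $K=\sum_{j\ge0}4^{-j}G_0^{2^{-j}}$, with $G$ smooth and supported in $[-1,1]^{d+1}$, such that $p-K$ is smooth on $\R^{d+1}$.
\end{definition}

The definition in \cite{CDOT} imposes further conditions, which we do not need. Note that $K$ is integrable and compactly supported. We fix such a kernel from now on.

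\begin{definition}
An \emph{$(\alpha,K)$-rough path above $\chi$} for the weight $w$ is a pair $(\chi,\ca)$, made of a distribution $\chi$ such that $K*\chi$ is a function and of a family $\ca=(\ca_z)$ of distributions, with the following properties. For every $T$ one has $\|\chi\|_{\alpha;T,w}+\|\ca\|_{2\alpha+2;T,w}<\infty$, and the \emph{$K$-Chen relation} holds:
\begin{equation}\label{chen}
\ca_z-\ca_{z'}=\big[K*\chi(z')-K*\chi(z)\big]\,\chi,\qquad z,z'\in\R^{d+1}.
\end{equation}
The distance between two such pairs is $d_{\alpha,w}=\sum_{T\ge1}2^{-T}N_T/(1+N_T)$, where
\[
N_T=\|\chi-\chi'\|_{\alpha;T,w}+\|\ca-\ca'\|_{2\alpha+2;T,w}.
\]
\end{definition}

The following standard estimate is proved in the appendix.

\begin{lemma}\label{lem:sch}
Let $\alpha\in(-2,-1)$ and $h\in(0,1]$. If $z=(s,x)$ and $z'=(s',x')$ satisfy $|s|,|s'|\le T$ and $z-z'\in h\circ[-1,1]^{d+1}$, then
\[
|K*\chi(z)|+h^{-(\alpha+2)}\,|K*\chi(z)-K*\chi(z')|\lesssim w(x)\,\|\chi\|_{\alpha;T,w}.
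\]
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{The space-time fractional noise}
Let $\mu$ be given by \eqref{mu}, and set
\[
\sigma=\sum_{i=0}^d\sca_i(1-H_i)=d+2-(2H_0+H).
\]
Condition \eqref{range} then reads $1\le\sigma<\frac32$, and $\mu$ is homogeneous:
\begin{equation}\label{hom}
\mu(\delta\circ A)=\delta^{2\sigma}\mu(A),\qquad\text{in particular}\quad \mu\{\|k\|\le R\}=CR^{2\sigma}.
\end{equation}
The class of mollifiers is that of \cite{CDOT}.

\smallskip\noindent\textbf{Assumption $(\rho)$.} The function $\rho\ge0$ is smooth and even, with integral $1$. Its Fourier transform is Lipschitz, and $|\widehat\rho(k)|\lesssim\prod_i(1+|k_i|)^{-1}$.

\smallskip
For $n\ge1$ let $\rho_n=\rho_0^{2^{-n}}$ and $\dw^n(z)=\dw(\rho_n(z-\cdot))$. This is the field $\partial_t\partial_{x_1}\cdots\partial_{x_d}(\rho_n*W)$ of \cite{CDOT}. Since $\int(1+|k|)^\eta\,\widehat\rho^{\,2}d\mu<\infty$ for small $\eta>0$, Kolmogorov's theorem gives it a continuous version, which we use. The renormalization constants are
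\begin{equation}\label{cn}
\cc_n=4^{n(\sigma-1)}\int\widehat\rho^{\,2}\,\widehat p\,d\mu\quad\text{if }\sigma>1,\qquad
\cc_n=\int_{\|k\|\ge2^{-n}}\widehat\rho^{\,2}\,\widehat p\,d\mu\quad\text{if }\sigma=1 .
\end{equation}
The integrals converge absolutely, because $\widehat\rho\in L^2(\mu)$ and because, by \eqref{hom}, $\|k\|^{-2}$ is integrable near $0$ when $\sigma>1$. They are real, because $\widehat p(-k)$ is the conjugate of $\widehat p(k)$. The renormalized canonical lift of $\dw^n$ is $\hw^n=(\dw^n,\ca^n)$, where
\begin{equation}\label{lift}
X^n=K*\dw^n,\qquad \ca^n_z(y)=\big[X^n(y)-X^n(z)\big]\dw^n(y)-\cc_n .
\end{equation}
It clearly satisfies \eqref{chen}.

\begin{theorem}[{\cite[Theorem 3.3]{CDOT}}]\label{thm}
Assume \eqref{range} and Assumption $(\rho)$. Let $\alpha<-(d+2)+2H_0+H$, and let $w(x)=(1+|x|)^\kappa$ with $\kappa>0$. Then there is an $(\alpha,K)$-rough path $\hw$ above $\dw$ such that, almost surely,
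\[
\lim_{n\to\infty}d_{\alpha,w}(\hw^n,\hw)=0 .
\]
\end{theorem}

When $2H_0+H>d+\frac23$, the deterministic theory of \cite{HL} turns $\hw$ into the renormalized solution of \eqref{pam}, as explained in \cite[Definition 3.4]{CDOT}. We have nothing to add to that step.

\subsection{The spatial fractional noise}
Now let $\dw$ be independent of time, with Hurst indices $H_1,\dots,H_d\in(0,1)$. As a field on $\R^{d+1}$, it has spectral measure
\begin{equation}\label{muspa}
\mu(dk)=\delta_0(d\lambda)\otimes c_{\mathbf H}^2\prod_{i=1}^d|\xi_i|^{1-2H_i}\,d\xi ,
\end{equation}
which satisfies \eqref{hom} with $\sigma=d-H$. Let $\rho$ satisfy Assumption $(\rho)$ on $\R^d$, and mollify $\dw$ in space by $2^{nd}\rho(2^n\cdot)$. Define $\cc_n$ and $\hw^n$ by \eqref{cn} and \eqref{lift}, with $\widehat\rho(k)$ read as $\widehat\rho(\xi)$. Since $\widehat p(0,\xi)=\int_0^\infty e^{-s|\xi|^2/2}ds$, these are the objects considered in \cite[Section 3.2]{CDOT}.

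\begin{theorem}[{\cite[Theorem 3.9]{CDOT}}]\label{thm:spa}
Let $d\ge2$, $d-\frac32<H\le d-1$ and $\alpha<H-d$. Then the conclusion of Theorem \ref{thm} holds for the spatial noise, for every $\kappa>0$.
\end{theorem}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Lowering $\alpha$ only decreases the norms, so we may assume that $-2<\alpha<-\sigma$. We put $\dw^0=0$ and $\cc_0=0$, and write $D_nf=f^{n+1}-f^n$. Implicit constants never depend on $n$, on the scale $\delta$, on points or frequencies, or on the test function.

We use the spectral Wiener--It\^o integrals $I_1,I_2$ of $\dw$, extended to complex kernels by linearity. The map $I_1$ is determined by $\dw(\vp)=I_1(\widehat\vp(-\,\cdot))$. For $f,g\in L^2(\mu)$, $F\in L^2(\mu^{\otimes j})$, $j=1,2$ and $2\le q<\infty$, one has
\begin{equation}\label{wiener}
I_1(f)I_1(g)=I_2(f\otimes g)+\int f(k)g(-k)\,\mu(dk),\qquad
\|I_j(F)\|_{L^q(\Omega)}\le C_q\|F\|_{L^2(\mu^{\otimes j})} .
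\end{equation}
These are the product formula and hypercontractivity, see \cite[Chapters 3--5]{Maj} and \cite[Chapter 5]{Jan}. Let $m_0=0$ and $m_n(k)=\widehat\rho(2^{-n}\circ k)$ for $n\ge1$. These functions are real, even and bounded by $1$. With $e_y(k)=e^{ik\cdot y}$, we have
\begin{equation}\label{rep}
\dw^n(y)=I_1(e_y\,m_n),\qquad X^n(y)=I_1(e_y\,m_n\widehat K).
\end{equation}

\subsection{Preliminary estimates}
The first lemma contains all that we need about the Hurst indices.

\begin{lemma}\label{lem:mu}
Let $\theta=\sum_{i=0}^d\sca_i\max(1-2H_i,0)$.
\begin{enumerate}
\item[(i)] The function $\|k\|^{-a}$ is $\mu$-integrable on $\{\|k\|\le1\}$ if $a<2\sigma$, and on $\{\|k\|\ge1\}$ if $a>2\sigma$.
\item[(ii)] If $a>2\sigma$, then $\int\jb{k+k'}^{-a}\mu(dk')\lesssim\jb k^\theta$.
\item[(iii)] One has $\theta\le1$, and hence $2\sigma+\theta<4$.
\end{enumerate}
\end{lemma}

\begin{proof}
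Item (i) is immediate from \eqref{hom}.

For (ii), note that $\int_{|u+k_i|\le1}|u|^{1-2H_i}du\lesssim(1+|k_i|)^{\max(1-2H_i,0)}$ and that $1+|k_i|\le\jb k^{\sca_i}$. Taking the product over $i$ gives $\mu\{k':\|k+k'\|\le1\}\lesssim\jb k^\theta$. By \eqref{hom}, it follows that for every $j\ge0$,
\[
\mu\{k':\|k+k'\|\le2^j\}\lesssim2^{2\sigma j}\jb{2^{-j}\circ k}^\theta\le2^{2\sigma j}\jb k^\theta .
\]
Now multiply by $2^{-aj}$ and sum over $j$.

For (iii), let $J=\{i:H_i<\frac12\}$ and $N=\sum_{i\in J}\sca_i$. Then $\theta\le N$, and also
\[
\theta=2\sum_{i\in J}\sca_i(1-H_i)-N\le2\sigma-N<3-N .
\]
Since $N$ is an integer, $\theta\le\min(N,3-N)\le1$.
\end{proof}

We can therefore fix $\ep\in(0,1)$ such that
\begin{equation}\label{eps}
2\sigma+\theta+6\ep<4\qquad\text{and}\qquad\alpha<-\sigma-2\ep .
\end{equation}

\begin{lemma}\label{lem:ker}
Set $b^n=\int m_n^2\,\widehat K\,d\mu-\cc_n$. For $n\ge0$ and $k\neq0$,
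\[
|\widehat K(k)|\lesssim\|k\|^{\ep-2},\qquad
|m_{n+1}(k)-m_n(k)|\lesssim2^{-n\ep}\jb k^\ep,\qquad
|D_nb|\lesssim2^{-n\ep}.
\]
\end{lemma}

\begin{proof}
The distribution $g=(\partial_s-\frac12\Delta)K-\delta_0$ has compact support because $K$ does, and it is smooth because $p-K$ is. Hence
\[
\widehat K(k)=\widehat p(k)\big(1+\widehat g(k)\big)\quad\text{for every }k\ne0,
\]
where $\widehat g$ decays faster than any power. As $K\in L^1$, we get $|\widehat K|\lesssim\min(1,\|k\|^{-2})$, which gives the first bound.

Since $\widehat\rho$ is bounded and Lipschitz, $|m_{n+1}-m_n|\lesssim\min(1,2^{-n}\jb k)$. This is trivial for $n=0$, and it gives the second bound.

By \eqref{hom}, $\cc_n=\int_Em_n^2\,\widehat p\,d\mu$, where $E=\{k\neq0\}$ if $\sigma>1$ and $E=\{\|k\|\ge1\}$ if $\sigma=1$. Thus $b^n=\int m_n^2\,Q\,d\mu$ with $Q=\widehat K-\mathbf 1_E\,\widehat p$. On $\{\|k\|\ge1\}$, the function $Q=\widehat p\,\widehat g$ decays rapidly. On $\{\|k\|<1\}$, it is bounded if $\sigma=1$ and it is $O(\|k\|^{-2})$ if $\sigma>1$. In both cases $\int\jb k^\ep|Q|\,d\mu<\infty$ by Lemma \ref{lem:mu}(i), so the third bound follows from the second.
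\end{proof}

\subsection{Moment estimates for the two components}

\begin{proposition}\label{prop:mom}
Let $2\le q<\infty$. For $n\ge0$, $z\in\R^{d+1}$, $\delta\in(0,1]$ and every smooth complex function $\vp$ supported in $[-3,3]^{d+1}$,
\begin{align}
\|\langle D_n\dw,\vp_z^\delta\rangle\|_{L^q(\Omega)}&\lesssim2^{-n\ep}\,\delta^{-\sigma-\ep}\,\|\vp\|_{C^2},\label{mom1}\\
\|\langle D_n\ca_z,\vp_z^\delta\rangle\|_{L^q(\Omega)}&\lesssim2^{-n\ep}\,\delta^{2-2\sigma-3\ep}\,\|\vp\|_{C^2}.\label{mom2}
\end{align}
\end{proposition}

\begin{proof}
By stationarity and linearity, we may take $z=0$ and $\|\vp\|_{C^2}=1$. Let $\Phi(k)=\widehat\vp(-k)$, so that $\int e^{ik\cdot y}\vp_0^\delta(y)\,dy=\Phi(\delta\circ k)$. Integration by parts gives $|\Phi|+|\nabla\Phi|\lesssim\jb k^{-2}$. Using the mean value theorem when $\|k\|\le1$, we deduce that
\begin{equation}\label{Phi}
|\Phi(k+k')-\Phi(k')|\lesssim\min(1,\|k\|)\,\big(\jb{k'}^{-2}+\jb{k+k'}^{-2}\big).
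\end{equation}
In each integral below we apply Lemma \ref{lem:ker} and then substitute $\delta^{-1}\circ k$ for $k$. This multiplies $\mu$ by $\delta^{-2\sigma}$, and $\jb{\delta^{-1}\circ k}\le\delta^{-1}\jb k$.

\smallskip\noindent\emph{First component.} By \eqref{wiener} and \eqref{rep}, the square of the left side of \eqref{mom1} is at most a constant times
\[
\int|m_{n+1}-m_n|^2\,|\Phi(\delta\circ k)|^2\mu(dk)\lesssim4^{-n\ep}\delta^{-2\sigma-2\ep}\int\jb k^{2\ep-4}\mu(dk).
\]
The last integral is finite since $4-2\ep>2\sigma$.

\smallskip\noindent\emph{Second component.} By \eqref{rep}, $\ca^n_0(y)=I_1((e_y-1)m_n\widehat K)\,I_1(e_ym_n)-\cc_n$. Apply the product formula and integrate against $\vp_0^\delta$. The integral commutes with $I_2$, because the kernel depends continuously on $y$ in $L^2(\mu^{\otimes2})$. We obtain
\begin{equation}\label{dec}
\langle\ca^n_0,\vp_0^\delta\rangle=b^n\,\Phi(0)-\int m_n^2(k)\,\widehat K(k)\,\Phi(-\delta\circ k)\,\mu(dk)+I_2\big((m_n\otimes m_n)F\big),
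\end{equation}
where $F(k,k')=\widehat K(k)\big[\Phi(\delta\circ(k+k'))-\Phi(\delta\circ k')\big]$. We bound the increment from $n$ to $n+1$ of each of the three terms.

The first increment is $O(2^{-n\ep})$, which is enough because $\sigma\ge1$. The second is at most a constant times
\[
2^{-n\ep}\delta^{2-2\sigma-2\ep}\int\|k\|^{\ep-2}\jb k^{\ep-2}\mu(dk),
\]
and this integral is finite since $2-\ep<2\sigma<4-2\ep$.

For the third, the increment of $m_n\otimes m_n$ is $O(2^{-n\ep}\jb k^\ep\jb{k'}^\ep)$. By \eqref{wiener}, the squared $L^q$ norm is thus at most a constant times $4^{-n\ep}\delta^{4-4\sigma-6\ep}\,\mathcal J$, where
\[
\mathcal J=\int\|k\|^{2\ep-4}\jb k^{2\ep}\bigg(\int\jb{k'}^{2\ep}\,|\Phi(k+k')-\Phi(k')|^2\mu(dk')\bigg)\mu(dk).
\]
Use \eqref{Phi}, the inequality $\jb{k'}\le\jb k\jb{k+k'}$, and Lemma \ref{lem:mu}(ii) with $a=4-2\ep$. They bound the inner integral by a constant times $\min(1,\|k\|)^2\jb k^{\theta+2\ep}$. Therefore
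\[
\mathcal J\lesssim\int_{\|k\|\le1}\|k\|^{2\ep-2}\mu(dk)+\int_{\|k\|\ge1}\|k\|^{\theta+6\ep-4}\mu(dk).
\]
By Lemma \ref{lem:mu}(i), the first integral is finite because $\sigma\ge1$, and the second because of \eqref{eps}.
\end{proof}

\subsection{From moments to norms}
Given $z=(s,x)$ and $\delta\in(0,1]$, let $\ell\ge0$ be the integer such that $h=2^{-\ell}$ satisfies $h/2<\delta\le h$. Let $\bar z=(\bar s,\bar x)$ be the point of the grid $\Lambda_\ell=h\circ\Z^{d+1}$ obtained by rounding each coordinate of $z$ towards zero. Then $|\bar s|\le|s|$, $w(\bar x)\le w(x)$ and $z-\bar z\in h\circ[-1,1]^{d+1}$.

\begin{lemma}\label{lem:kol}
Let $(\zeta_z)$ be a family of random continuous functions. Suppose that
\[
\|\langle\zeta_z,\vp_z^\delta\rangle\|_{L^q(\Omega)}\le C_q\,A\,\delta^\gamma\|\vp\|_{C^2}
\]
for all $q,z,\delta,\vp$ as in Proposition \ref{prop:mom}. Fix $\beta<\gamma$, $T\ge1$ and a weight $w$. Then there is a random variable $Y$ with $\E Y\lesssim A$ such that
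\[
|\langle\zeta_{\bar z},\vp_z^\delta\rangle|\le Y\delta^\beta w(x)\qquad\text{for all }|s|\le T,\ x\in\R^d,\ \delta\in(0,1],\ \vp\in\cb .
\]
\end{lemma}

\begin{proof}
We have $\vp_z^\delta=\psi_{\bar z}^h$, where $\psi=\vp_u^{\delta/h}$ and $u=h^{-1}\circ(z-\bar z)$. The function $\psi$ is supported in $[-2,2]^{d+1}$, and $\|\psi\|_{C^r}\lesssim1$. Fix a smooth function $\eta$ equal to $1$ on that cube and supported in $[-3,3]^{d+1}$, and put $\eta_\nu(y)=\eta(y)e^{i\nu\cdot y}$ for $\nu\in\Z^{d+1}$. Expanding $\psi$ in a Fourier series on $[-\pi,\pi]^{d+1}$ gives $\psi=\sum_\nu a_\nu\eta_\nu$ uniformly, with $\sum_\nu(1+|\nu|)^{2r}|a_\nu|^2\lesssim1$. By the Cauchy--Schwarz inequality,
\[
|\langle\zeta_{\bar z},\vp_z^\delta\rangle|\lesssim M_{\ell,\bar z}:=\Big(\sum_\nu(1+|\nu|)^{-2r}\,|\langle\zeta_{\bar z},(\eta_\nu)_{\bar z}^h\rangle|^2\Big)^{1/2}.
\]
Now $\|\eta_\nu\|_{C^2}\lesssim(1+|\nu|)^2$ and $2r-4>d+1$. So the triangle inequality in $L^{q/2}$ gives $\|M_{\ell,\bar z}\|_{L^q}\lesssim A\,2^{-\ell\gamma}$. It remains to let $Y$ be a suitable constant multiple of
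\[
\bigg(\sum_{\ell\ge0}\ \sum_{\bar z\in\Lambda_\ell,\ |\bar s|\le T}\Big(\frac{2^{\ell\beta}M_{\ell,\bar z}}{w(\bar x)}\Big)^q\bigg)^{1/q},
\]
with $q\geq2$ so large that $\kappa q>d$ and $(\gamma-\beta)q>d+2$. Indeed, the sum of $w(\bar x)^{-q}$ over the grid points of level $\ell$ is then $O(2^{\ell(d+2)})$, and hence
\[
\E Y^q\lesssim A^q\sum_{\ell\ge0}2^{\ell(d+2)-\ell q(\gamma-\beta)}\lesssim A^q .\qedhere
\]
\end{proof}

\subsection{Conclusion: proof of Theorem \ref{thm}}
Fix an integer $T\ge1$, and let $v=w^{1/2}$. By \eqref{eps} and Proposition \ref{prop:mom}, Lemma \ref{lem:kol} applies with $A=2^{-n\ep}$ to $D_n\dw$ (with $\beta=\alpha$ and the weight $v$) and to $D_n\ca$ (with $\beta=2\alpha+2$ and the weight $w$). Call the resulting random variables $Y_n$ and $Y_n'$. Their expectations are summable in $n$. Hence, almost surely and for all $T$,
\[
S:=\sum_nY_n<\infty,\qquad\sum_nY_n'<\infty .
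\]
We work on this event. Then $\|D_n\dw\|_{\alpha;T,v}\le Y_n$, and $\|\dw^n\|_{\alpha;T,v}\le S$ because $\dw^0=0$.

The $K$-Chen relation for $\hw^n$ and $\hw^{n+1}$ gives
\[
D_n\ca_z=D_n\ca_{\bar z}+\big[D_nX(\bar z)-D_nX(z)\big]\dw^{n+1}+\big[X^n(\bar z)-X^n(z)\big]D_n\dw .
\]
Test this identity against $\vp_z^\delta$, and bound the two brackets by Lemma \ref{lem:sch} with the weight $v$ and $h\le2\delta$. We find
\[
\|D_n\ca\|_{2\alpha+2;T,w}\lesssim Y_n'+SY_n .
\]
Since $v\le w$ and $\hw^0=0$, the two components of $\hw^n$ have finite norms and summable increments, for every $T$.

It remains to identify the limit. By a partition of unity, every compactly supported $C^r$ function is a finite linear combination of functions $\vp_{z'}^1$ with $\vp\in\cb$. So $\dw^n$ converges as a distribution. Its limit is a version of $\dw$, because $m_n\to1$ boundedly. The convergence holds in $\|\cdot\|_{\alpha;T,v}$, and thus $X^n\to K*\dw$ pointwise by Lemma \ref{lem:sch}. Next, for all $z,z'$ and $\vp\in\cb$,
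\[
\langle\ca^n_z,\vp^1_{z'}\rangle=\langle\ca^n_{z'},\vp^1_{z'}\rangle+\big[X^n(z')-X^n(z)\big]\langle\dw^n,\vp^1_{z'}\rangle
\]
converges. So each $\ca^n_z$ converges to a distribution $\ca_z$, and \eqref{chen} passes to the limit. Finally, $\|\ca-\ca^n\|_{2\alpha+2;T,w}\le\sum_{j\ge n}\|D_j\ca\|_{2\alpha+2;T,w}\to0$. Therefore $\hw=(\dw,\ca)$ is an $(\alpha,K)$-rough path, and $d_{\alpha,w}(\hw^n,\hw)\to0$. \qed

\section{Proof of Theorem \ref{thm:spa}}\label{sec:spa}

Set $H_0=1$, so that $\sigma=\sum_i\sca_i(1-H_i)=d-H$ again lies in $[1,\frac32)$. The measure \eqref{muspa} is symmetric, has no atoms and satisfies \eqref{hom}. The explicit form of $\mu$ entered Section \ref{sec:proof} only through the bound on the mass of a unit ball in Lemma \ref{lem:mu}(ii). There the factor of index $0$ is now at most $1$, in agreement with $\max(1-2H_0,0)=0$. So Section \ref{sec:proof} applies without change, with $m_n(k)=\widehat\rho(2^{-n}\xi)$. \qed

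\begin{remark}
The condition $\sigma<\frac32$ served only to obtain $2\sigma+\theta<4$. Both theorems therefore hold whenever $\sigma\ge1$ and $2\sigma+\theta<4$. For instance, if all Hurst indices are at least $\frac12$, they hold for $1\le\sigma<2$. This concerns the pair $(\dw,\ca)$ only: solving \eqref{pam} for such noises requires further iterated objects.
\end{remark}

\section{Appendix: proof of Lemma \ref{lem:sch}}

Let $\check G(y)=G(-y)$ and $f_j(z)=\langle\chi,\check G_z^{2^{-j}}\rangle$, so that $K*\chi=\sum_{j\ge0}4^{-j}f_j$. Put $L=w(x)\|\chi\|_{\alpha;T,w}$. The function $\check G$ and its first derivatives are multiples of elements of $\cb$. On the segment $[z,z']$ we thus have $|f_j|\lesssim L2^{-j\alpha}$ and $|\partial_if_j|\lesssim L2^{j\sca_i-j\alpha}$. The first bound shows that the series converges and that $|K*\chi(z)|\lesssim L$. Together, the two bounds give $|f_j(z)-f_j(z')|\lesssim L2^{-j\alpha}\min(1,2^jh)$. Since $0<\alpha+2<1$,
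\[
|K*\chi(z)-K*\chi(z')|\lesssim L\sum_{j\ge0}2^{-j(\alpha+2)}\min(1,2^jh)\lesssim L\,h^{\alpha+2},
\]
as claimed. \qed

\end{document}
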